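\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\begin{document}

\title{Veronese Tate Resolutions, One Form at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cox's theorem that Bezoutians supply the
nonlinear maps in the Tate resolution of a line bundle on a Veronese
variety.  Exactness is checked on monomials for the forms
$x_0^d,\dots,x_n^d$, and a short exact sequence shows that it persists
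when another form is adjoined.  Read in reverse, the same sequence
gives Koszul duality.
\end{abstract}


\maketitle

\section{Introduction}

Let $k$ be a field, let $W$ and $V$ be dual $k$-vector spaces of finite
dimension, and grade $E = \bigwedge V$ by $\deg V = -1$.  The
$E$-module $\ed = \Hom_k(E,k) = \bigwedge W$ is free of rank one and
has $\bigwedge^i W$ in degree $i$.  An element $v \in V$ acts on it by
contraction from the right:
\[
v\cdot(f_0\wedge\cdots\wedge f_m) = \sum_{i=0}^m (-1)^{m-i}\, v(f_i)\,
f_0\wedge\cdots\widehat{f_i}\cdots\wedge f_m.
\]
If $M$ is a module over $\mathrm{Sym}(W)$, then $\ed\otimes M$ carries
the $E$-linear \emph{Koszul differential}
\begin{equation}
\label{koszul}
f_0\wedge\cdots\wedge f_m\otimes u \longmapsto \sum_{i=0}^m (-1)^i
f_0\wedge\cdots\widehat{f_i}\cdots\wedge f_m\otimes f_iu.
\end{equation}
For a coherent sheaf $\Fc$ on $\P(W)$, this gives maps
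\begin{equation}
\label{tail}
\ed(-p)\otimes H^0(\Fc(p)) \longrightarrow
\ed(-p-1)\otimes H^0(\Fc(p+1)).
\end{equation}
A \emph{Tate resolution} of $\Fc$ is an exact complex $T^\bullet$ of
finitely generated free graded $E$-modules that agrees with
\eqref{tail} for $p \gg 0$ and is minimal, meaning that each $T^p$ maps
into $V\cdot T^{p+1}$.  It is unique up to isomorphism; see
\cite[Sect.\ 4]{efs}.

Eisenbud, Fl{\o}ystad and Schreyer \cite[Thm.\ 4.1]{efs} expressed the
terms of this complex through the cohomology of the twists of $\Fc$.
Cox \cite{cox} found all of its differentials for line bundles on
Veronese varieties, and our purpose is to give a simpler proof of his
theorem.

Let $S = k[x_0,\dots,x_n]$, fix $d \ge 1$ and $\ell \in \Z$, and put
\[
W = S_d, \qquad \Fc = \nu_{d*}\Oc_{\P^n}(\ell), \qquad
\rho = (n+1)(d-1),
\]
where $\nu_d : \P^n \to \P(W)$ is the Veronese embedding.  The graded
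dual $S^* = \bigoplus_j S_j^*$ is an $S$-module via $(f\varphi)(g) =
\varphi(fg)$.  We write $\alpha$ and $\beta$ for the differential
\eqref{koszul} when $M = S^*$ and $M = S$ respectively.  For $p \in \Z$
and $a = \ell + (p+1)d$, they restrict to maps of degree $0$
\begin{align*}
\alpha_p &: \ed(n-p)\otimes S_{\rho-a}^* \longrightarrow
\ed(n-p-1)\otimes S_{\rho-a-d}^*,\\
\beta_p &: \ed(-p)\otimes S_{a-d} \longrightarrow
\ed(-p-1)\otimes S_a.
\end{align*}

\begin{definition}
Let $P = k[x_0,\dots,x_n,y_0,\dots,y_n]$.  For $0 \le j \le n$, define
a linear map $\Delta_j : W \to P$ by
\[
\Delta_j(f) = \frac{f(y_0,\dots,y_{j-1},x_j,\dots,x_n) -
f(y_0,\dots,y_j,x_{j+1},\dots,x_n)}{x_j-y_j}.
\]
The \emph{Bezoutian} of $f_0,\dots,f_n \in W$ is
$\Delta(f_0,\dots,f_n) = \det\big(\Delta_j(f_i)\big) \in P_\rho$.
\end{definition}

We let $\varphi \in S^*$ act on the $x$ variables, so that it gives a
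map $P \to S$ sending $g(x)h(y)$ to $\varphi(g)h$.  Since $\ed =
\Hom_k(E,k)$, any $k$-linear map from the degree $p+1$ part of a graded
$E$-module to $S_a$ extends uniquely to an $E$-linear map of degree $0$
into $\ed(-p-1)\otimes S_a$.  Let
\[
B : \ed(n-p)\otimes S_{\rho-a}^* \longrightarrow \ed(-p-1)\otimes S_a
\]
be the extension of $f_0\wedge\cdots\wedge f_n\otimes\varphi \mapsto
\varphi(\Delta(f_0,\dots,f_n))$.  The \emph{Bezoutian map} is $B_p =
(-1)^{(n+1)p}B$.  This fixes a sign convention left implicit in
\cite{cox}; see Remark~\ref{signs}.

\begin{theorem}[{Cox \cite[Thm.\ 1.3]{cox}}]
\label{main}
For $p \in \Z$ and $a = \ell+(p+1)d$, set
\[
T^p = \big(\ed(n-p)\otimes S_{\rho-a}^*\big) \oplus
\big(\ed(-p)\otimes S_{a-d}\big), \qquad
\partial^p = \begin{pmatrix} \alpha_p & 0\\ (-1)^pB_p & \beta_p
\end{pmatrix}.
\]
Then $(T^\bullet,\partial^\bullet)$ is a Tate resolution of $\Fc$.
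\end{theorem}

The main point is exactness.  Cox uses \cite[Thm.\ 4.1]{efs} to count
the minimal generators of each kernel in a Tate resolution.  He then
shows that his maps account for all of them, by an injectivity and
transversality lemma for the first Bezoutian map and a descending
induction on $p$ for the others.  Cox and Materov \cite{cm} take up
this strategy for Segre embeddings.  We prove exactness directly, for
all $p$ at once, by enlarging a subspace of $W$ one dimension at a
time.  No generators are counted, and no higher sheaf cohomology or
Serre duality is used.  The only facts needed are that a Koszul complex
is self-dual and that the Koszul complex of $x_0^d,\dots,x_n^d$ is
acyclic \cite[Ch.\ 17]{eisenbud}.

Several ingredients have appeared before.  Lemma~\ref{commute} is
\cite[Lem.\ 2.1]{cox}, proved here with contractions in place of
minors.  The Bezoutian of $x_0^d,\dots,x_n^d$ is used in \cite{becker}
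and \cite[Lem.\ 2.2]{cox}.  Viewing $T^\bullet$ as a mapping cone is
due to Materov \cite[Rem.\ 2.3]{cox}.  Restriction of a Tate resolution
to a subspace of $W$ comes from \cite{es,floystad}, and is applied in
\cite[Sect.\ 3]{cox} after the theorem has been proved.  Outside the
setting of Tate resolutions, Jouanolou \cite{jouanolou} makes Koszul
duality explicit by comparing Bezoutians with a transgression in local
cohomology.  Seifullin \cite{seif1,seif2} shows, for polynomial systems
with finitely many roots, that Bezoutians give a homotopy equivalence
between the Koszul complex and its dual.  His argument in \cite{seif2}
is the closest to ours in outline: it compares nested systems through
identities among Grassmann determinants and reduces to one polynomial
in each variable.  Our contribution is the observation that the
familiar exact sequence for adjoining an element to a Koszul complex
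applies to the whole cone, so that a single monomial calculation
proves Theorem~\ref{main}.

\section{Proof of the Main Result}

We first write $B$ as a product of contractions.  For a linear map
$\lambda : W \to P$, let $\iota_\lambda$ be the $P$-linear operator on
$\bigwedge W\otimes P$ given by
\[
\iota_\lambda(f_0\wedge\cdots\wedge f_m) = \sum_{i=0}^m (-1)^i
f_0\wedge\cdots\widehat{f_i}\cdots\wedge f_m\otimes\lambda(f_i).
\]
These operators depend $P$-linearly on $\lambda$, square to zero,
anticommute with one another, and commute with the action of $E$.
Write $\iota_x$, $\iota_y$, $\iota_j$ for the ones attached to $f
\mapsto f(x)$, $f \mapsto f(y)$, $f \mapsto \Delta_j(f)$, and put $D =
\iota_n\cdots\iota_0$.  Then $D(f_0\wedge\cdots\wedge f_n) =
\det(\Delta_j(f_i))$, so that
\begin{equation}
\label{bform}
B(\omega\otimes\varphi) = \varphi(D\omega), \qquad
\omega \in \bw W,\ \varphi \in S^*_{\rho-a},
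\end{equation}
because both sides are $E$-linear of degree $0$ and agree for $\omega
\in \bigwedge^{n+1}W$.

\begin{lemma}
\label{commute}
$B_{p+1}\alpha_p = \beta_{p+1}B_p$.
\end{lemma}

\begin{proof}
The sum $\sum_j (x_j-y_j)\Delta_j(f)$ telescopes to $f(x)-f(y)$, so
$\iota_x - \iota_y = \sum_j (x_j-y_j)\iota_j$.  Since $D\iota_j = 0$
for every $j$, we get
\[
D\iota_x = D\iota_y = (-1)^{n+1}\iota_yD.
\]
By \eqref{bform}, $B\alpha$ sends $\omega\otimes\varphi$ to
$\varphi(D\iota_x\omega)$, and $\beta B$ sends it to
$\varphi(\iota_yD\omega)$.  Thus $B\alpha = (-1)^{n+1}\beta B$, which
is the assertion.
\end{proof}

Together with $\alpha^2 = 0$ and $\beta^2 = 0$, this shows that
$T^\bullet$ is a complex.  For a subspace $U \subseteq W$, let
$T_U^\bullet \subseteq T^\bullet$ be obtained by putting $\bigwedge U$
in place of $\ed = \bigwedge W$.  Contractions preserve $\bigwedge
U\otimes P$, so $T_U^\bullet$ is a subcomplex.  It is the mapping cone
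of the Bezoutian maps from its \emph{top row}, with terms $\bigwedge
U\otimes S^*_{\rho-a}$ and differential $\alpha$, to its \emph{bottom
row}, with terms $\bigwedge U\otimes S_a$ and differential $\beta$.
Hence $T_U^\bullet$ is exact if and only if $B$ induces isomorphisms
between the cohomology of the two rows.

\begin{lemma}
\label{powers}
If $U = \mathrm{Span}(x_0^d,\dots,x_n^d)$, then $T_U^\bullet$ is exact.
\end{lemma}

\begin{proof}
Let $R = S/\langle x_0^d,\dots,x_n^d\rangle$.  The bottom row consists
of graded pieces of the Koszul complex of a regular sequence, so its
cohomology at $\bigwedge U\otimes S_a$ is $\bigwedge^0U\otimes R_a$.
Under the wedge pairing of $\bigwedge^iU$ with $\bigwedge^{n+1-i}U$,
the map $\alpha$ is the transpose of $\beta$ up to sign.  So the
cohomology of the top row at $\bigwedge U\otimes S_{\rho-a}^*$ is
$\bigwedge^{n+1}U\otimes R_{\rho-a}^*$.

Put $\mu = (d-1,\dots,d-1)$.  The monomials $x^\gamma$ with $0 \le
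\gamma \le \mu$ (componentwise) form a basis of $R$; let $(x^\gamma)^*$
denote the dual basis.  The matrix $(\Delta_j(x_i^d))$ is diagonal, so
\[
\Delta(x_0^d,\dots,x_n^d) = \prod_{j=0}^n \frac{x_j^d-y_j^d}{x_j-y_j}
= \sum_{0\le\gamma\le\mu} x^\gamma y^{\mu-\gamma}.
\]
Therefore $B$ sends $x_0^d\wedge\cdots\wedge x_n^d\otimes(x^\gamma)^*$
to $x^{\mu-\gamma}$.  As $|\mu| = \rho$, it carries a basis of
$\bigwedge^{n+1}U\otimes R_{\rho-a}^*$ bijectively to a basis of $R_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $U' = U\oplus kf \subseteq W$, and choose $v \in V$ with
$v(U) = 0$ and $v(f) = 1$.  Each element of $\bigwedge U'$ is uniquely
$\omega + \omega'\wedge f$ with $\omega,\omega' \in \bigwedge U$, and
$v$ sends this element to $\omega'$.  The differentials are $E$-linear,
so they commute with $v$.  Ignoring the internal grading, we obtain a
short exact sequence of complexes of vector spaces
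\begin{equation}
\label{ses}
0 \longrightarrow T_U^\bullet \longrightarrow T_{U'}^\bullet
\stackrel{v}{\longrightarrow} T_U^\bullet \longrightarrow 0.
\end{equation}
Thus $T_{U'}^\bullet$ is exact whenever $T_U^\bullet$ is.  Starting
from Lemma~\ref{powers} and adjoining the remaining monomials of degree
$d$ one by one, we conclude that $T_W^\bullet = T^\bullet$ is exact.

Each of $\alpha_p$, $\beta_p$, $B_p$ lowers the exterior degree, and
$V\cdot\ed = \bigoplus_{i<\dim W}\bigwedge^iW$, so $T^\bullet$ is
minimal.  Finally, for $p \gg 0$ we have $S_{\rho-a}^* = 0$ and
$S_{a-d} = S_{\ell+pd} = H^0(\Fc(p))$, so that $\partial^p = \beta_p$
is the map \eqref{tail}.  Hence $T^\bullet$ is a Tate resolution of
$\Fc$.
\end{proof}

\begin{remark}
\label{signs}
In \cite{cox}, the $B_p$ commute with the horizontal maps, but the
signs in their extension from $\bigwedge^{n+1}W$ to $\ed$ are not
spelled out.  With the conventions of Section~1, the factor
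$(-1)^{(n+1)p}$ is what produces this commutation.  It equals $1$ when
$n$ is odd, and in terms of $B$ the lower left entry of $\partial^p$ is
$(-1)^{np}B$.  The proof of exactness works for any choice of signs
that makes $T^\bullet$ a complex.
\end{remark}

\section{Application to Duality}

In \cite[Sect.\ 3]{cox}, duality statements are derived from
Theorem~\ref{main} with the help of a theorem on linear projections
from \cite{es,floystad}.  The sequence \eqref{ses} can replace that
theorem as well.

Let $f_0,\dots,f_m \in S_d$ be linearly independent forms with no
common zero in $\P^n$ over $\overline{k}$, and let $U$ be their span.
Grade their Koszul complex $K = \bigwedge U\otimes S$ by giving
$\bigwedge^iU\otimes S_a$ degree $id+a$, and set $\sigma =
(m+1)d-(n+1)$.

\begin{theorem}[{\cite[Rem.\ 3.4]{cox}}]
\label{duality}
For all $i$ and $c$, the map $B$ induces an isomorphism
\[
H_{m-n-i}(K)_{\sigma-c}^* \simeq H_i(K)_c.
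\]
\end{theorem}

\begin{proof}
We show that $T_U^\bullet$ is exact, by descending induction on $\dim
U$.  The case $U = W$ is Theorem~\ref{main}.  Otherwise, choose $U' =
U\oplus kf \subseteq W$.  By induction $T_{U'}^\bullet$ is exact, so
\eqref{ses} gives $H^p(T_U^\bullet) \simeq H^{p+1}(T_U^\bullet)$ for
all $p$.  For $p \gg 0$ we have $H^p(T_U^\bullet) = \bigoplus_i
H_i(K)_{\ell+(p+i)d}$, and this vanishes for large $p$ because each
$H_i(K)$ is a finitely generated module over the finite dimensional
algebra $S/\langle U\rangle$.  Hence $H^p(T_U^\bullet) = 0$ for all
$p$.

Now take $\ell = a = c-id$ and $p = -1$.  By exactness, $B$ identifies
the cohomology of the top row at $\bigwedge^{i+n+1}U\otimes
S_{\rho-a}^*$ with that of the bottom row at $\bigwedge^iU\otimes S_a$,
which is $H_i(K)_c$.  By self-duality of $K$, the former is dual to
$H_{m-n-i}(K)$ in degree $(m-n-i)d+\rho-a = \sigma-c$.
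\end{proof}

\begin{example}
Write $R = S/\langle f_0,\dots,f_m\rangle = H_0(K)$.  For $m = n$ and
$i = 0$, Theorem~\ref{duality} says that $\varphi \mapsto
\varphi(\Delta(f_0,\dots,f_n))$ is an isomorphism $R_{\rho-c}^* \simeq
R_c$.  For $m = n+1$ and $i = 1$, it says that
\[
\varphi \longmapsto \Big((-1)^j\,
\varphi\big(\Delta(f_0,\dots,\widehat{f_j},\dots,f_{n+1})\big)
\Big)_{0\le j\le n+1}
\]
identifies $R_{\sigma-c}^*$ with the syzygies of $f_0,\dots,f_{n+1}$ of
degree $c$ modulo the Koszul syzygies.  These are Examples 3.1 and 3.3
of \cite{cox}.
\end{example}

\end{document}
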